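\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Substitutes and the Informational Cost of Vickrey Payments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much information is needed for Vickrey payments when $m$ heterogeneous items are sold to $n\geq 3$ bidders with gross substitutes valuations. While $m$ prices verify that an allocation is efficient, we show that $\Theta(m\cdot\min\{n,m/\log m\})$ numbers are necessary and sufficient to verify the Vickrey outcome. Announcing a separate equilibrium for the absence of each bidder is asymptotically optimal if $n\to\infty$ and $n=o(m/\log m)$.

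We also close the gap between the impossibility theorem of Gul and Stacchetti and the parallel auction of Ausubel. With sufficiently many items, an ascending Vickrey auction needs exactly $n-1$ personalized price paths or, for $n\geq4$, exactly $n$ anonymous ones.
\emph{JEL-classification:} D44, D47, D83
\end{abstract}

\section{Introduction}

Markets for substitutes can be cleared with little information. If valuations satisfy the gross substitutes condition of \cite{KC82}, one price per item proves that an allocation is efficient, however many bidders there are. Moreover, a single ascending auction finds these prices \citep{GS00,Aus06}. This is an important argument for selling items in clock auctions instead of asking bidders to evaluate all bundles.

If bidders want several items, however, paying market clearing prices gives them an incentive to reduce their demand. The usual remedy is the Vickrey payment, which charges each bidder the loss that she causes to the others. It depends on the \emph{marginal economy} from which the bidder has been removed. \cite{GS00} show that a single ascending path of item prices does not reveal enough about the marginal economies. \cite{Aus06} overcomes this by running one auction for each of them, which multiplies the number of prices by the number of bidders.

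In this paper, we ask whether this multiplication can be avoided. There is reason to hope so. All marginal economies are built from the same valuations, each differs from the original economy by one bidder, and substitutability tightly restricts how prices respond to such a change. For unit demand bidders, a single price vector indeed serves all of them \citep{DGS86}. For general substitutes, the results just mentioned only place the number of price paths between $2$ and $n$. To our knowledge, the amount of information needed to verify the Vickrey outcome for heterogeneous items was likewise unknown. We settle both questions.

Our main result (Theorem~\ref{main}) is that the Vickrey outcome can be verified with $\Theta(m\cdot\min\{n,m/\log m\})$ numbers, and not with fewer. Up to about $m/\log m$ bidders, each additional bidder costs a constant fraction of a price vector. If $n\to\infty$ and $n=o(m/\log m)$, the cost is $(1+o(1))nm$, so that even the leading constant of the obvious protocol is optimal. Beyond the threshold, the order of the cost stops growing, and the obvious protocol can be improved by a factor of order up to $\log m$.

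The argument has three steps. First, we prove an extension result (Theorem~\ref{ext}). We prescribe a table of marginal values at disjoint bundles of logarithmic size, with all but a small fraction of the entries arbitrary, and construct a gross substitutes valuation that has these marginal values. Second, we let each of the bundles be released by the departure of a different bidder. The marginal economies then depend on unrelated parts of one valuation, which gives the lower bound. It applies even to matroid rank valuations (Corollary~\ref{matroid}). Third, we show that bidders with bundles of less than logarithmic size cannot play this role, because the prices and allocations in their marginal economies are forced to repeat. This gives the upper bound.

For ascending auctions, a separate and more elementary argument determines the exact number of price paths (Theorem~\ref{paths}). With at least four bidders and sufficiently many items, none of Ausubel's $n$ auctions can be dispensed with.

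\subsection{Related Literature}

We follow the literature on the size of message spaces \citep{MR74} and its treatment of combinatorial auctions by \cite{NS06}. \cite{FS09} raise the question of how much additional communication is caused by incentives, and \cite{BBNS08} construct single-parameter problems in which the overhead is linear in the number of agents.

The closest work is \cite{LP08}, who compare the verification of the Vickrey outcome with the verification of efficiency. They find no overhead for a single item or for unit demand. For markets with several identical units of a commodity, including markets with substitutes, they show that treating the marginal economies separately is asymptotically optimal in several parameter ranges. We allow one unit of each item and determine the order of the cost for all $n\geq3$. The difficulty is that the same $m$ items have to carry new information in each marginal economy.

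\cite{BN10} study the limits of ascending auctions for general valuations. \cite{MP07} obtain the Vickrey outcome from a single path by using personalized bundle prices, whereas we consider item prices. We require only that the Vickrey outcome is computed, so our bounds are of a different kind from those for dominant strategy implementation in \cite{DRV22} and \cite{Qiu26}.

Some of our techniques have precedents elsewhere. \cite{BH18} use random set systems to construct matroids with prescribed ranks. \cite{KR06} and \cite{Shi17} obtain matrices of low tropical rank with many free entries by fixing a suitable pattern of entries. Theorem~\ref{ext} is in the spirit of both ideas, but produces an entire valuation with the given table. The first part of Lemma~\ref{repeat} is an analogue of the sparse preservers for disjoint shortest paths of \cite{Bil22}. Its second part applies the orthogonality of circuits and cocircuits in valuated matroids \citep{DW92} to equilibrium prices.

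\section{Model and Known Results}

\subsection{Model}

There is a set $N$ of $n\geq2$ {\bf bidders} and a set $G$ of $m\geq2$ {\bf items}. We write $S+j$ and $S-j$ for $S\cup\{j\}$ and $S\setminus\{j\}$, and $\log$ for the logarithm to base $2$. A {\bf valuation} is a monotone function $v:2^G\to\mathbb R$ with $v(\emptyset)=0$. A set function $f$ satisfies {\bf gross substitutes (GS)} if for all sets $X,Y$ and each $x\in X\setminus Y$,
\begin{equation}\label{exc}
f(X)+f(Y)\leq\max\Big\{f(X-x)+f(Y+x),\ \max_{y\in Y\setminus X}\big[f(X-x+y)+f(Y+x-y)\big]\Big\}.
\end{equation}
This is equivalent to the original definition in terms of demand \citep{FY03}. For an integer $H\geq1$, let $\mathcal V_H$ be the set of GS valuations whose marginal values $v(S+j)-v(S)$ all lie in $\{0,\ldots,H\}$.

An {\bf allocation} $A=(A_l)_{l\in N}$ consists of disjoint bundles. It is {\bf efficient} if it maximizes the welfare $\sum_lv_l(A_l)$. We denote the maximum by $W$, and the maximum in the economy without bidder $i$ by $W_{-i}$. A {\bf Vickrey outcome} is an efficient allocation $A$ together with the payments
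$$\pi_i=W_{-i}-\sum_{l\neq i}v_l(A_l),\qquad i\in N.$$

\subsection{Protocols and Auctions}

A {\bf protocol} for $\mathcal V_H$ consists of a finite set of messages, an outcome for each message, and, for each bidder $l$ and valuation $v_l\in\mathcal V_H$, a set of messages that she accepts. At each profile, some message must be accepted by all bidders, and every such message must give a Vickrey outcome. Let $\kappa(n,m,H)$ be the least number of messages in a protocol. The transcripts of any deterministic interactive procedure that computes a Vickrey outcome form a protocol, so $\log\kappa$ is a lower bound on the number of bits that it uses. The {\bf dimension} of the problem is
$$d(n,m):=\limsup_{H\to\infty}\frac{\log\kappa(n,m,H)}{\log H}.$$
It counts how many numbers of the precision of a valuation a message must contain. Discrete information, such as an allocation, does not contribute.

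An {\bf item price auction} is a deterministic rule that, depending on the previous answers, either quotes a price vector $p\in\mathbb R^G_+$ to a bidder, or stops and selects an outcome. The bidder answers with all bundles that she {\bf demands}, that is, all maximizers of $v_l(S)-p(S)$. The auction is a {\bf Vickrey auction} if it selects a Vickrey outcome at each profile of integer GS valuations. A {\bf path} is a set of price vectors that is totally ordered by $\leq$. The auction uses $k$ {\bf anonymous paths} if at each profile the quoted vectors can be covered by $k$ paths. It uses $k$ {\bf personalized paths} if this holds separately for the vectors quoted to each bidder. We place no restriction on the order of the quotes, which makes our lower bounds stronger. The auction that attains them moves upwards along each path.

\subsection{Examples}

Additive valuations and unit demand valuations satisfy GS. So do {\bf assignment valuations}: there is a set of {\bf slots}, each slot has a non-negative weight for each item, and $v(S)$ is the largest weight of a matching of items in $S$ to slots. If the weights lie in $\{0,\ldots,H\}$, then $v\in\mathcal V_H$. The set $\mathcal V_1$ consists of the rank functions of matroids on $G$.

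\subsection{Substitutes and Walrasian Prices}

We use the following properties of set functions.

\begin{proposition}[\citealp{MS99,RGP02,Mur03,BLM04}]\label{gs}\mbox{}
\begin{enumerate}
\item A real-valued set function $f$ satisfies GS if and only if for each set $S$ and all distinct $a,b,c\notin S$,
\begin{align*}
f(S+a+b)+f(S)&\leq f(S+a)+f(S+b),\\
f(S+a+b)+f(S+c)&\leq\max\{f(S+a+c)+f(S+b),\,f(S+b+c)+f(S+a)\}.
\end{align*}
The first inequality is required for all distinct $a,b\notin S$.
\item If $f$ satisfies GS, $|X|=|Y|$ and $x\in X\setminus Y$, then there is a $y\in Y\setminus X$ with $f(X)+f(Y)\leq f(X-x+y)+f(Y+x-y)$.
\item GS is preserved by adding an additive function, by restriction to a subset of the items, by fixing a set $Z$ (passing to $S\mapsto f(Z\cup S)$ on the other items), by truncation (passing to $S\mapsto\max\{f(T):T\subseteq S,|T|\leq c\}$), and by merging (passing to $S\mapsto\max_{T\subseteq S}[f(T)+g(S\setminus T)]$). For a valuation it is also preserved by adding worthless items and by adding copies of items, where a second copy has no additional value.
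\end{enumerate}
\end{proposition}

Prices $p\geq0$ are {\bf Walrasian} and {\bf support} an allocation if each bidder demands her bundle and unassigned items have price zero. A supported allocation is efficient.

\begin{proposition}[\citealp{KC82,GS99,GS00,Aus06}]\label{wal}
Suppose that all valuations satisfy GS.
\begin{enumerate}
\item There is a lowest Walrasian price vector $p$, and it supports every efficient allocation. The price $p_j$ equals the increase in maximal welfare from adding a copy of $j$. Removing a bidder weakly lowers $p$.
\item For integer valuations there is an ascending procedure that starts at any given integer vector $0\leq q\leq p$, uses only the demands at the current prices, raises prices in unit steps, and ends at $p$.
\end{enumerate}
\end{proposition}

Thus efficiency can be verified with at most $n^m(H+1)^m$ messages, each consisting of an allocation of all items and $m$ prices. For the Vickrey outcome, the {\bf obvious protocol} announces an allocation and supporting prices for the full economy and for each marginal economy, together with the bidders' values for the bundles that they receive. Hence
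\begin{equation}\label{obvious}
d(n,m)\leq(n+1)m+n^2.
\end{equation}

\section{Results}

\subsection{Extending Marginal Values}

To show that the obvious protocol cannot be shortened, we need a valuation that behaves in unrelated ways in different marginal economies. Suppose that the departure of bidder $i$ releases a bundle $K_i$, which passes to a remaining bidder. Can this bidder's marginal values for the other items be chosen independently for different $i$? The following example shows that they can if the bundles are large.

\begin{example}\label{slots}
Let $J$ be a set of items and let $a\in\{0,\ldots,H\}^{[k]\times J}$ be any table, where $[k]=\{1,\ldots,k\}$. Take further disjoint bundles $K_1,\ldots,K_k$ of $k-1$ items each. Consider the assignment valuation with $k$ slots in which slot $i$ has weight $a_{ij}$ for $j\in J$, weight $0$ for the items in $K_i$, and weight $H$ for the items in every other $K_l$. The bundle $K_i$ fills all slots except slot $i$. Therefore
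$$v(K_i+j)-v(K_i)=a_{ij}\qquad\text{for all }i\in[k],\ j\in J.$$
The bundles use $k(k-1)$ items, so the example cannot accommodate more than about $\sqrt m$ marginal economies.\qed
\end{example}

The example is wasteful, because each $K_i$ has to fill all the other slots. Our first result shows that bundles of logarithmic size suffice if we give up control of a small fraction of the table. For $0<\delta<1/2$, let
\begin{equation}\label{param}
t:=\lceil64\delta^{-1}\ln m\rceil,\qquad r:=2\lceil8t/\delta\rceil=O(\delta^{-2}\log m).
\end{equation}

\begin{theorem}\label{ext}
Let $K_1,\ldots,K_k,J$ be disjoint non-empty subsets of $G$ with $|K_i|=r-1$ for each $i$. There is a set $F\subseteq[k]\times J$ with $|F|\geq(1-2\delta)k|J|$ that has the following property. For each $H\geq1$ and each table $a\in\{0,\ldots,H\}^{[k]\times J}$ that equals $H$ outside $F$, there is a valuation $v^a\in\mathcal V_H$ with
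$$v^a(K_i)=(r-1)H,\qquad v^a(K_i+j)=(r-1)H+a_{ij}\qquad\text{for all }i\in[k],\ j\in J,$$
for which all items outside $J\cup K_1\cup\ldots\cup K_k$ are worthless.
\end{theorem}

The valuation is built from the slots of Example~\ref{slots}, which we call {\bf special}, and from {\bf plain} slots that have weight $H$ for each item in $J\cup K_1\cup\ldots\cup K_k$. For $I\subseteq[k]$ with $|I|\leq r$, let $v_I$ be the assignment valuation with the special slots in $I$ and $r-|I|$ plain slots. We define
\begin{equation}\label{def}
v^a(S):=\min_{I\subseteq[k],\,|I|\leq t}v_I(S).
\end{equation}
A minimum of GS valuations does not satisfy GS in general. However, a special slot is as good as a plain one whenever the bundle contains enough items of weight $H$ for it. If the entries outside $F$ are spread at random, then for each large bundle this is true of all but $t$ special slots. The minimum in~\eqref{def} is then attained by the same $I$ on the bundle and on all its supersets. So $v^a$ coincides locally with an assignment valuation, and GS is a local property. Appendix~\ref{appA} gives the details.

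\subsection{The Dimension of the Vickrey Outcome}

We can now state the main result.

\begin{theorem}\label{main}
There are constants $c,C,m_0>0$ such that for all $n\geq3$ and $m\geq m_0$,
$$c\,m\min\Big\{n,\frac m{\log m}\Big\}\ \leq\ d(n,m)\ \leq\ C\,m\min\Big\{n,\frac m{\log m}\Big\}.$$
Moreover, $d(n,m)/(nm)\to1$ whenever $n\to\infty$ and $(n\log m)/m\to0$.
\end{theorem}

We derive it from two propositions. The first gives a lower bound for each value of $H$.

\begin{proposition}\label{lower}
Let $r$ be as in~\eqref{param}, let $1\leq k\leq n-2$ and $kr<m$. Then for each $H\geq1$,
$$\kappa(n,m,H)\geq(H+1)^{(1-2\delta)k(m-kr)}.$$
\end{proposition}

\begin{proof}
Partition $G$ into bundles $K_1,\ldots,K_k$ of size $r-1$, single items $c_1,\ldots,c_k$, and a set $J$ of $m-kr$ items. Take $F$ from Theorem~\ref{ext}. For tables $a$ and $b$ that equal $H$ outside $F$, define the profile $P(a,b)$ as follows.
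\begin{itemize}
\item[] {\bf Holder} $i\in[k]$ is additive, with value $H$ for each item in $K_i+c_i$ and $0$ for the others.
\item[] The {\bf buyer} has valuation $v^a$.
\item[] The {\bf seller} has an assignment valuation with one slot for each $j\in J$. Slot $j$ has weight $H$ for $j$, weight $H-b_{ij}$ for $c_i$, and weight $0$ for all other items.
\end{itemize}
Any remaining bidders have the zero valuation. We claim that for each holder $i$,
\begin{equation}\label{marg}
W_{-i}=(m-1)H+\max\Big\{0,\ \max_{j\in J}(a_{ij}-b_{ij})\Big\}.
\end{equation}
Regard each slot of the seller as a separate unit demand bidder. No marginal value exceeds $H$, so moving an item to a place where it adds $H$ does not lower welfare. We may therefore assume that the other holders receive their own items. We may give $K_i$ to the buyer and $c_i$ to some slot $j$, since nobody else values them. Every item $h\in J-j$ can then be moved to slot $h$. Only item $j$ remains. Giving it to slot $j$ yields welfare $(m-1)H$, and giving it to the buyer yields $(m-2)H+a_{ij}+(H-b_{ij})$. All these allocations are feasible, which proves~\eqref{marg}.

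In the full economy $W=mH$, as is seen by giving $J$ to the seller and the other items to their holders. Hence an efficient allocation $A$ assigns all items and satisfies $v_l(A_l)=H|A_l|$ for each $l$. A Vickrey outcome $(A,\pi)$ thus determines
$$W_{-i}=\pi_i+H(m-|A_i|).$$

Suppose that the same message is accepted by all bidders at $P(a,a)$ and at $P(a',a')$. Acceptance depends only on a bidder's own valuation, so it is also accepted by all at $P(a,a')$ and $P(a',a)$. Then $W_{-i}$ is the same at the four profiles, and by~\eqref{marg} it equals $(m-1)H$ for each holder $i$. Applying~\eqref{marg} to $P(a,a')$ and $P(a',a)$ gives $a\leq a'$ and $a'\leq a$. So the $(H+1)^{|F|}$ profiles $P(a,a)$ require distinct messages.
\end{proof}

The second proposition limits what additional bidders can contribute.

\begin{proposition}\label{upper}
There is a constant $C'$ such that $d(n,m)\leq C'm^2/\log m$ for all $n,m\geq2$.
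\end{proposition}

The idea is that only $O(m/\log m)$ bidders can win bundles of logarithmic size, and we can afford to treat their marginal economies separately. For the bidders who win at most $\rho$ items, the marginal economies are strongly related. Each item has at most $2\rho+2$ different owners across all of them, and among any $2\rho+3$ items, two have a price difference that is taken from a short fixed list. For small $\rho$, most of the numbers in the obvious protocol can therefore be recovered from the others. The proof is in Appendix~\ref{appB}.

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound follows from~\eqref{obvious} if $n\leq m/\log m$, and from Proposition~\ref{upper} otherwise. For the lower bound, take $\delta=1/4$ and $k=\min\{n-2,\lfloor m/(2r)\rfloor\}$. For large $m$ we have $m\geq2r$, so that $k\geq\min\{n/3,m/(4r)\}$ and $k\geq1$. Proposition~\ref{lower} gives $d(n,m)\geq km/4$, and $r=O(\log m)$.

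Finally, suppose that $n\to\infty$ and $(n\log m)/m\to0$. Fix any $\delta$ and take $k=n-2$. Then $kr=o(m)$, so $\liminf d(n,m)/(nm)\geq1-2\delta$. Since $\delta$ is arbitrary, and the right-hand side of~\eqref{obvious} is $(1+o(1))nm$, the ratio tends to $1$.
\end{proof}

Taking $H=1$ in the same argument shows that the overhead does not come from high precision.

\begin{corollary}\label{matroid}
For $n\geq3$ bidders with matroid rank valuations, verifying the Vickrey outcome requires $\Omega(m\min\{n,m/\log m\})$ bits, whereas $m\log(2n)$ bits verify efficiency.
\end{corollary}

\begin{remark}
For fixed $\delta$, the order of $r$ in Theorem~\ref{ext} cannot be improved. If the theorem held with $r=o(\log m)$, the proof of Proposition~\ref{lower} with $k=\lfloor m/(2r)\rfloor$ and $n=k+2$ would give a dimension of order at least $m^2/r$, contrary to Proposition~\ref{upper}.\qed
\end{remark}

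\subsection{The Number of Price Paths}

A count of numbers does not determine the number of price paths, since a single long path may reveal many numbers. What restricts an ascending auction is that it cannot visit two incomparable price vectors on the same path. The next example uses the same kind of obstruction as \cite{GS00} and makes it grow with the number of bidders.

\begin{example}\label{pairs}
There are disjoint pairs of items $C_1,\ldots,C_{n-1}$, and all other items are worthless. Bidder $i<n$ is additive and values each item of $C_i$ at $6$. Bidder $n$ has value $5$ for one item from the pairs and value $10$ for two or more, except that the bundle $C_i$ is worth only $10-\theta_i$, where $\theta_i\in\{3,4\}$. Lemma~\ref{pairlemma} in the appendix shows that this valuation satisfies GS.

It is efficient to give $C_i$ to bidder $i$, whose Vickrey payment is $10-\theta_i$. To learn $\theta_i$, the auction must quote prices at which bidder $n$ might demand $C_i$. This requires that both items in $C_i$ are cheap and that all items in the other pairs are expensive. Such price vectors are incomparable for different $i$.\qed
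\end{example}

\begin{theorem}\label{paths}\mbox{}
\begin{enumerate}
\item If $n\geq2$ and $m\geq2(n-1)$, the least number of personalized paths in a Vickrey auction is $n-1$.
\item If $n\geq4$ and $m\geq4n$, the least number of anonymous paths in a Vickrey auction is $n$.
\end{enumerate}
The lower bounds hold even if valuations are known to lie in $\mathcal V_7$.
\end{theorem}

Both bounds are attained by the parallel auction of \cite{Aus06}, and our contribution is that they cannot be improved. For $n=3$ and $m=4$, the first part gives the impossibility of a single path, which is due to \cite{GS00}. The proof is in Appendix~\ref{appC}.

\section{Conclusion}

Gross substitutability makes efficiency cheap to verify, but it does not do the same for Vickrey payments. As long as each bidder can win a logarithmic number of items, the marginal economies may be almost unrelated, and both the number of prices and the number of price paths must grow linearly with the number of bidders. With more bidders, the exchange property forces repetition, and $O(m^2/\log m)$ numbers always suffice.

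Some finer questions remain. We have not determined the leading constant of $d(n,m)$ when $n$ is fixed or at least of order $m/\log m$. For small $H$ the discrete part of our protocol matters, and we have not optimized it. For three bidders, we do not know whether two or three anonymous paths are needed. Finally, the valuations of Theorem~\ref{ext} are constructed to be assignment valuations only locally, and it would be interesting to know the dimension when all bidders have assignment valuations.

\begin{thebibliography}{99}

\bibitem[Ausubel(2006)]{Aus06}
Ausubel, L.~M. (2006): ``An Efficient Dynamic Auction for Heterogeneous Commodities.'' \emph{American Economic Review}, 96(3): 602--629.

\bibitem[Babaioff et~al.(2008)]{BBNS08}
Babaioff, M., Blumrosen, L., Naor, M., and Schapira, M. (2008): ``Informational Overhead of Incentive Compatibility.'' In \emph{Proceedings of the 9th ACM Conference on Electronic Commerce}.

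\bibitem[Balcan and Harvey(2018)]{BH18}
Balcan, M.-F. and Harvey, N.~J.~A. (2018): ``Submodular Functions: Learnability, Structure, and Optimization.'' \emph{SIAM Journal on Computing}, 47(3): 703--754.

\bibitem[Bil\`o et~al.(2022)]{Bil22}
Bil\`o, D., D'Angelo, G., Gual\`a, L., Leucci, S., Proietti, G., and Rossi, M. (2022): ``Single-Source Shortest $p$-Disjoint Paths: Fast Computation and Sparse Preservers.'' In \emph{Proceedings of STACS 2022}.

\bibitem[Bing et~al.(2004)]{BLM04}
Bing, M., Lehmann, D., and Milgrom, P. (2004): ``Presentation and Structure of Substitutes Valuations.'' In \emph{Proceedings of the 5th ACM Conference on Electronic Commerce}.

\bibitem[Blumrosen and Nisan(2010)]{BN10}
Blumrosen, L. and Nisan, N. (2010): ``Informational Limitations of Ascending Combinatorial Auctions.'' \emph{Journal of Economic Theory}, 145(3): 1203--1223.

\bibitem[Demange et~al.(1986)]{DGS86}
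Demange, G., Gale, D., and Sotomayor, M. (1986): ``Multi-Item Auctions.'' \emph{Journal of Political Economy}, 94(4): 863--872.

\bibitem[Dobzinski et~al.(2022)]{DRV22}
Dobzinski, S., Ron, S., and Vondr\'ak, J. (2022): ``On the Hardness of Dominant Strategy Mechanism Design.'' In \emph{Proceedings of STOC 2022}.

\bibitem[Dress and Wenzel(1992)]{DW92}
Dress, A.~W.~M. and Wenzel, W. (1992): ``Valuated Matroids.'' \emph{Advances in Mathematics}, 93(2): 214--250.

\bibitem[Fadel and Segal(2009)]{FS09}
Fadel, R. and Segal, I. (2009): ``The Communication Cost of Selfishness.'' \emph{Journal of Economic Theory}, 144(5): 1895--1920.

\bibitem[Fujishige and Yang(2003)]{FY03}
Fujishige, S. and Yang, Z. (2003): ``A Note on Kelso and Crawford's Gross Substitutes Condition.'' \emph{Mathematics of Operations Research}, 28(3): 463--469.

\bibitem[Gul and Stacchetti(1999)]{GS99}
Gul, F. and Stacchetti, E. (1999): ``Walrasian Equilibrium with Gross Substitutes.'' \emph{Journal of Economic Theory}, 87(1): 95--124.

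\bibitem[Gul and Stacchetti(2000)]{GS00}
Gul, F. and Stacchetti, E. (2000): ``The English Auction with Differentiated Commodities.'' \emph{Journal of Economic Theory}, 92(1): 66--95.

\bibitem[Kelso and Crawford(1982)]{KC82}
Kelso, A.~S. and Crawford, V.~P. (1982): ``Job Matching, Coalition Formation, and Gross Substitutes.'' \emph{Econometrica}, 50(6): 1483--1504.

\bibitem[Kim and Roush(2006)]{KR06}
Kim, K.~H. and Roush, F.~W. (2006): ``Kapranov Rank vs.\ Tropical Rank.'' \emph{Proceedings of the American Mathematical Society}, 134(9): 2487--2494.

\bibitem[K\H{o}v\'ari et~al.(1954)]{KST54}
K\H{o}v\'ari, T., S\'os, V.~T., and Tur\'an, P. (1954): ``On a Problem of K.~Zarankiewicz.'' \emph{Colloquium Mathematicum}, 3: 50--57.

\bibitem[Lahaie and Parkes(2008)]{LP08}
Lahaie, S. and Parkes, D.~C. (2008): ``On the Communication Requirements of Verifying the VCG Outcome.'' In \emph{Proceedings of the 9th ACM Conference on Electronic Commerce}, 78--87.

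\bibitem[Mishra and Parkes(2007)]{MP07}
Mishra, D. and Parkes, D.~C. (2007): ``Ascending Price Vickrey Auctions for General Valuations.'' \emph{Journal of Economic Theory}, 132(1): 335--366.

\bibitem[Mount and Reiter(1974)]{MR74}
Mount, K. and Reiter, S. (1974): ``The Informational Size of Message Spaces.'' \emph{Journal of Economic Theory}, 8(2): 161--192.

\bibitem[Murota(2003)]{Mur03}
Murota, K. (2003): \emph{Discrete Convex Analysis}. SIAM, Philadelphia.

\bibitem[Murota and Shioura(1999)]{MS99}
Murota, K. and Shioura, A. (1999): ``M-Convex Function on Generalized Polymatroid.'' \emph{Mathematics of Operations Research}, 24(1): 95--105.

\bibitem[Nisan and Segal(2006)]{NS06}
Nisan, N. and Segal, I. (2006): ``The Communication Requirements of Efficient Allocations and Supporting Prices.'' \emph{Journal of Economic Theory}, 129(1): 192--224.

\bibitem[Qiu(2026)]{Qiu26}
Qiu, F.~V. (2026): ``The Hardness of Dominant Strategy Mechanism Design, Revisited.'' arXiv:2610.06773.

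\bibitem[Reijnierse et~al.(2002)]{RGP02}
Reijnierse, H., van Gellekom, A., and Potters, J.~A.~M. (2002): ``Verifying Gross Substitutability.'' \emph{Economic Theory}, 20(4): 767--776.

\bibitem[Shitov(2017)]{Shi17}
Shitov, Y. (2017): ``A Separation Between Tropical Matrix Ranks.'' arXiv:1712.03071.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{ext}}\label{appA}

We work on $E:=J\cup K_1\cup\ldots\cup K_k$ and add the other items as worthless items at the end. Note that $r\geq16t/\delta>32t$. Given $F$, call an item {\bf full} for $i\in[k]$ if it belongs to some $K_l$ with $l\neq i$, or if it is a $j\in J$ with $(i,j)\notin F$. A full item has weight $H$ in special slot $i$. For $S\subseteq E$, let $I(S)$ be the set of those $i$ for which $S$ contains fewer than $2t$ full items. We begin with two lemmas.

\begin{lemma}\label{mask}
There is an $F$ with $|F|\geq(1-2\delta)k|J|$ such that $|I(S)|\leq t$ whenever $|S|\geq r/2$.
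\end{lemma}

\begin{proof}
Leave each pair $(i,j)$ out of $F$ independently with probability $\delta$. By Markov's inequality, the bound on $|F|$ fails with probability at most $1/2$.

Since $I(S)$ shrinks as $S$ grows, it suffices to consider sets with $|S|=r/2$. Fix such a set. At most one $i$ has $|S\cap K_i|>r/4$. For each other $i$, the set $S$ has at least $r/4$ items outside $K_i$, which are full independently and with probability at least $\delta$. The expected number of full items is at least $\delta r/4\geq4t$. By Chernoff's bound, $i\in I(S)$ with probability at most $e^{-\delta r/32}$, and these events are independent across $i$. If $|I(S)|>t$, then at least $t$ of them occur. As $k\leq m$, this has probability at most
$$k^te^{-t\delta r/32}\leq m^{t-2r}.$$
There are at most $m^{r/2}$ sets $S$, so the second requirement fails with probability at most $m^{t-3r/2}\leq m^{-r}<1/2$. Both requirements therefore hold for some $F$.
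\end{proof}

\begin{lemma}\label{local}
Let $F$ be as in Lemma~\ref{mask} and let $v^a$ be given by~\eqref{def}. If $|S|\geq r/2$ and $S\subseteq T\subseteq E$, then $v^a(T)=v_{I(S)}(T)$.
\end{lemma}

\begin{proof}
Write $I_0:=I(S)$. Since $|I_0|\leq t$, we have $v^a(T)\leq v_{I_0}(T)$. For the converse, let $|I|\leq t$. Replacing plain slots by special ones cannot raise the value, so $v_I(T)\geq v_{I\cup I_0}(T)$. It remains to show that $v_{I\cup I_0}(T)\geq v_{I_0}(T)$.

Take an optimal matching of $T$ for $v_{I_0}$, and let $D$ be the set of items in its special slots, so that $|D|\leq t$. We may assume that the plain slots hold $\min\{r-|I_0|,|T\setminus D|\}$ items, and these can be any items of $T\setminus D$. For each $i\in I\setminus I_0$, the set $S\setminus D$ contains at least $t$ items that are full for $i$. Hence we can choose distinct such items $e_i$, one for each $i\in I\setminus I_0$. Their number is at most $t\leq r-|I_0|$, so we may assume that they are all in plain slots. Now turn the plain slot holding $e_i$ into special slot $i$. This gives a matching for $v_{I\cup I_0}$ of the same weight.
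\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext}]
Each $v_I$ is a valuation with marginal values in $\{0,\ldots,H\}$, and these properties pass to the minimum $v^a$. We check the inequalities of Proposition~\ref{gs}(1) at a set $S$. They involve only supersets of $S$ with at most $|S|+2$ items. If $|S|<r/2$, these sets have at most $r-t$ items and fit into the plain slots of each $v_I$ with $|I|\leq t$. On them $v^a(T)=H|T|$, and the inequalities hold with equality. If $|S|\geq r/2$, then by Lemma~\ref{local} $v^a$ agrees on these sets with the GS valuation $v_{I(S)}$. Thus $v^a\in\mathcal V_H$.

Finally, $|K_i|=r-1\geq r/2$ and $I(K_i)=\{i\}$. So $v^a$ agrees with $v_{\{i\}}$ on all supersets of $K_i$. This valuation has $r-1$ plain slots and one slot that has weight $0$ for the items of $K_i$ and weight $a_{ij}$ for $j$. It takes the required values on $K_i$ and $K_i+j$.
\end{proof}

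\section{Proof of Proposition~\ref{upper}}\label{appB}

Fix a profile $v$ of valuations in $\mathcal V_H$. To break ties, number the pairs $(l,j)\in N\times G$ by distinct positive integers $\iota(l,j)$ and put
$$\hat v_l(S):=v_l(S)+\sum_{j\in S}2^{-\iota(l,j)}.$$
These valuations satisfy GS and are strictly monotone. Distinct allocations have distinct welfare under $\hat v$, and the perturbation adds less than $1$ to it. Let $A$ and $A^i$ be the unique efficient allocations under $\hat v$ in the full economy and in the economy without $i$. They assign all items and are also efficient under $v$. Let $p$ and $p^i$ be the lowest Walrasian prices of these economies under $v$. By Proposition~\ref{wal}(1), their entries lie in $\{0,\ldots,H\}$.

The first of the following two lemmas contains the structure that we need, and the second turns it into a count.

\begin{lemma}\label{repeat}
Let $\rho\geq1$ be an integer and let $P$ be a set of bidders with $|A_i|\leq\rho$ for each $i\in P$.
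\begin{enumerate}
\item For each item $j$, at most $2\rho+2$ different bidders receive $j$ in the allocations $A^i$, $i\in P$.
\item For each set $Q$ of $2\rho+3$ items there are numbers $(\gamma_j)_{j\in Q}$ such that, for each $i\in P$, the maximum of $p^i_j+\gamma_j$ over $j\in Q$ is attained at least twice.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c:=2\rho+1$ and $M:=m+c$. The first two steps apply to both $w=v$ and $w=\hat v$.

\medskip\noindent{\bf Step 1: One function for all marginal economies.} For each item $j$, introduce a public copy $j'$ and private copies $j_l$, $l\in N$. Bidder $l$ regards $j'$ and $j_l$ as copies of $j$, and regards the private copies of other bidders as worthless. For a set $Z$ of items and copies and a vector of caps $z\in\{0,\ldots,M\}^N$, let $\Omega(Z,z)$ be the maximal welfare under $w$ from $Z$ if each bidder $l$ receives at most $z_l$ elements. A cap of $M$ is no restriction.

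Introduce also $M$ tokens for each bidder. Each of her tokens adds $\Lambda:=H+1$ to her value, and other tokens are worthless to her. Truncate each resulting valuation at $M$ elements, and merge the valuations of all bidders. By Proposition~\ref{gs}(3) we obtain a GS function $U$. Since $\Lambda$ exceeds every marginal value of $w$, a bidder always uses all her available tokens. Hence for each set $T$ of tokens,
$$U(Z\cup T)=\Lambda|T|+\Omega(Z,z),\qquad\text{where } z_l=M-(\text{number of tokens of $l$ in $T$}).$$

\medskip\noindent{\bf Step 2: Small caps do not bind.} For $i\in P$, let $z^i$ be the caps that are $0$ for $i$ and $M$ for all others. Let $\bar z^i$ be obtained from $z^i$ by lowering the caps of the bidders in $P-i$ to $c$. We claim that
\begin{equation}\label{caps}
\Omega(Z,\bar z^i)=\Omega(Z,z^i)\qquad\text{for }Z=G\text{ and for each }Z=G+j'.
\end{equation}
Call $z\leq z^i$ \emph{sufficient} for $Z$ if $\Omega(Z,z)=\Omega(Z,z^i)$. Since $A$ is efficient, the caps with $z_i=0$ and $z_l=|A_l|$ for $l\neq i$ are sufficient for $G\setminus A_i$.

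Suppose that $z$ is sufficient for $Z$, and let $e\notin Z$ be an item or a copy. Choose sets of tokens $T\subseteq T'$ that give the caps $z^i$ and $z$, respectively. Apply~\eqref{exc} to $U$ with $X=(Z+e)\cup T$, $Y=Z\cup T'$ and $x=e$. The set $Y\setminus X$ consists of tokens, and the terms in $\Lambda$ cancel. We obtain
$$\Omega(Z+e,z^i)+\Omega(Z,z)\leq\Omega(Z,z'')+\Omega(Z+e,z'),$$
where $z',z''\leq z^i$, and $z'$ equals $z$ or is obtained from $z$ by raising one cap by one. As $\Omega(Z,z'')\leq\Omega(Z,z^i)=\Omega(Z,z)$, the caps $z'$ are sufficient for $Z+e$.

Both $G$ and $G+j'$ arise from $G\setminus A_i$ by adding at most $\rho+1$ elements. They therefore have sufficient caps with $z_l\leq|A_l|+\rho+1\leq c$ for $l\in P-i$, which proves~\eqref{caps}.

Now let $T_0$ contain $M-c$ tokens of each bidder in $P$ and no others, and let $L_i$ be the remaining $c$ tokens of $i\in P$. Then $T_0\cup L_i$ gives the caps $\bar z^i$.

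\medskip\noindent{\bf Step 3: Owners.} Take $w=\hat v$ and fix $j$. We may assume that $n>c+1$. Let $f(Y):=U((G-j)\cup T_0\cup Y)$, where $Y$ consists of private copies of $j$ and of tokens outside $T_0$. Let $Y^*$ maximize $f$ among the sets of $c+1$ private copies of $j$.

Let $i\in P$ and let $o$ receive $j$ in $A^i$. By~\eqref{caps} and uniqueness, $A^i$ respects the caps $\bar z^i$. Up to a constant, $f(L_i+j_l)$ is the maximal welfare under these caps when $j$ is given to $l$ or to nobody. Uniqueness therefore implies $f(L_i+j_l)<f(L_i+j_o)$ for each $l\neq o$. If $j_o\notin Y^*$, then Proposition~\ref{gs}(2) gives a $j_l\in Y^*$ with
$$f(L_i+j_o)+f(Y^*)\leq f(L_i+j_l)+f(Y^*-j_l+j_o)<f(L_i+j_o)+f(Y^*),$$
which is impossible. So $j_o\in Y^*$. Since $Y^*$ does not depend on $i$, the first part follows.

\medskip\noindent{\bf Step 4: Prices.} Take $w=v$ and let $f(Y):=U(G\cup T_0\cup Y)$, where $Y$ consists of public copies and of tokens outside $T_0$. By Proposition~\ref{wal}(1) and~\eqref{caps},
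$$p^i_j=f(L_i+j')-f(L_i).$$
Let $Q'$ be the set of public copies of the items in $Q$, and put $\gamma_j:=f(Q'-j')$. Suppose that $j$ maximizes $p^i_j+\gamma_j$. The sets $L_i+j'$ and $Q'-j'$ both have $c+1$ elements. By Proposition~\ref{gs}(2) there is an $h\in Q-j$ with
$$f(L_i+j')+f(Q'-j')\leq f(L_i+h')+f(Q'-h').$$
This says that $p^i_j+\gamma_j\leq p^i_h+\gamma_h$, so $h$ is a second maximizer.
\end{proof}

\begin{lemma}\label{count}
Let $s\geq2$. Consider the $k\times m$ tables $x$ with entries in $\{0,\ldots,H\}$ in which, for each set $Q$ of $s$ columns, there are numbers $(\gamma_j)_{j\in Q}$ such that $\max_{j\in Q}(x_{ij}+\gamma_j)$ is attained at least twice in every row $i$. The number of such tables is at most
$$(km+1)^{km}\,(H+1)^{sk+2mk^{1-1/s}}.$$
\end{lemma}

\begin{proof}
Call the entry $(i,j)$ \emph{redundant} if $x_{ij}=x_{ih}+x_{lj}-x_{lh}$ for some $l<i$ and $h<j$. A table is determined by its other entries together with a choice of $(l,h)$ for each redundant entry. There are at most $(km+1)^{km}$ ways to mark the redundant entries and make these choices. It remains to bound the number of non-redundant entries, for which we use the argument of \cite{KST54}.

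For each $Q$, at most $\binom s2$ rows have no redundant entry in the columns $Q$. Otherwise two such rows $l<i$ attain their maxima at the same two columns $h<j$. Then $x_{ij}-x_{ih}=\gamma_h-\gamma_j=x_{lj}-x_{lh}$, and $(i,j)$ is redundant. If row $i$ has $d_i$ non-redundant entries, it follows that
$$\sum_i\frac{\max\{d_i-s,0\}^s}{s!}\leq\sum_i\binom{d_i}s\leq\binom s2\binom ms\leq\frac{(2m)^s}{s!}.$$
H\"older's inequality now gives $\sum_id_i\leq sk+2mk^{1-1/s}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
Call $i$ a \emph{winner} if $A_i\neq\emptyset$. The message of the profile $v$ lists $(A,p)$ and, for each winner $i$, $(A^i,p^i)$. It also lists the value $v_l(B)$ for each distinct pair $(l,B)$ such that $l$ receives the non-empty bundle $B$ in one of these allocations. The message space consists of the messages of all profiles.

A bidder accepts a message if her listed values are correct and, in each listed economy to which she belongs, she demands her bundle at the listed prices. The message of a profile is accepted by all bidders at that profile. Conversely, if all bidders accept a message, then each listed allocation is supported by prices and is efficient in its economy. The listed values then determine the Vickrey payments of the winners, and the other bidders pay zero. So we have a protocol, and it remains to count its messages.

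The number of possible lists of allocations depends only on $n$ and $m$. Fix one that occurs, and write $\lambda:=\log m$. For each $\rho\in\{1,2,4,\ldots\}$ with $\rho\leq\lambda$, let
$$P_\rho:=\{i:\rho/2<|A_i|\leq\rho\},\qquad\text{so that }|P_\rho|\leq2m/\rho.$$
Winners in none of these classes have more than $\lambda/2$ items, so there are at most $2m/\lambda$ of them. Their marginal economies and the full economy each contribute $m$ prices and at most $m$ values. This gives $O(m^2/\lambda)$ numbers.

\medskip\noindent{\bf Prices for the class $P_\rho$.} By Lemma~\ref{repeat}(2), Lemma~\ref{count} applies to the table $(p^i_j)_{i\in P_\rho,j\in G}$ with $s=2\rho+3\leq5\rho$. Since $2m/\rho\geq\sqrt m$, the exponent of $H+1$ is at most
$$10m+2m\Big(\frac{2m}\rho\Big)^{1-1/s}\leq10m+\frac{4m^2}\lambda\cdot\frac\lambda\rho\,2^{-\lambda/(10\rho)}.$$
The ratios $\lambda/\rho$ are at least $1$ and form a geometric sequence with ratio $2$. The sum of $(\lambda/\rho)2^{-\lambda/(10\rho)}$ over all classes is therefore bounded by a constant. There are at most $1+\log\lambda$ classes, so the exponents add up to $O(m^2/\lambda)$.

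\medskip\noindent{\bf Values for the class $P_\rho$.} Let $D_l$ be the set of items that $l$ receives in at least one $A^i$ with $i\in P_\rho$. By Lemma~\ref{repeat}(1), $\sum_l|D_l|\leq4\rho m$. Put $u:=\log(2\rho)\geq1$ and $\sigma:=\lambda/(12u)$. The pairs $(l,B)$ that occur in these allocations are of three kinds.
\begin{enumerate}
\item $|D_l|>\rho^2\lambda$. There are at most $4m/(\rho\lambda)$ such bidders, and hence at most $8m^2/(\rho^2\lambda)$ such pairs.
\item $|B|>\sigma$. Each allocation has at most $m/\sigma$ such bundles, so there are at most $24um^2/(\rho\lambda)$ such pairs.
\item $|D_l|\leq\rho^2\lambda$ and $|B|\leq\sigma$. The number of subsets of $D_l$ with at most $\sigma$ elements is at most
$$\Big(\frac{e\rho^2\lambda}\sigma\Big)^\sigma=(12e\rho^2u)^\sigma\leq2^{6u\sigma}=\sqrt m.$$
At most $4\rho m$ bidders have $D_l\neq\emptyset$, so there are at most $4\rho m^{3/2}$ such pairs.
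\end{enumerate}
Summing over $\rho=1,2,4,\ldots\leq\lambda$ gives $O(m^2/\lambda+\lambda m^{3/2})=O(m^2/\lambda)$ pairs.

Each value lies in $\{0,\ldots,mH\}$. The number of messages is thus at most $(mH+1)^{C'm^2/\lambda}$ times a factor that does not depend on $H$, where $C'$ is an absolute constant.
\end{proof}

\section{Proof of Theorem~\ref{paths}}\label{appC}

Let $D$ be a set of items, let $C_i$, $i\in I$, be disjoint two-element subsets of $D$, and let $\theta\in\{3,4\}^I$. The {\bf pair valuation} for these data is
$$u^\theta(S):=\begin{cases}10-\theta_i&\text{if }S\cap D=C_i,\\ 5\min\{2,|S\cap D|\}&\text{otherwise.}\end{cases}$$
Let $\bar\theta:=(3,\ldots,3)$, and let $\bar\theta^i$ be obtained from $\bar\theta$ by raising coordinate $i$ to $4$.

\begin{lemma}\label{pairlemma}
Pair valuations belong to $\mathcal V_5$. Suppose that a bidder's valuation is the sum of $u^\theta$ and a fixed valuation that depends only on items outside $D$. If her demand at $p\geq0$ differs between $\bar\theta$ and $\bar\theta^i$, then $p$ lies in
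$$R_i:=\{p:\ p_j\leq2\text{ for }j\in C_i,\ \ p_j\geq3\text{ for }j\in D\setminus C_i\}.$$
\end{lemma}

\begin{proof}
The marginal values lie in $\{0,\ldots,5\}$. It suffices to check Proposition~\ref{gs}(1) on subsets of $D$. If $|S|\geq2$, all proper supersets of $S$ have value $10$, and both inequalities hold. Let $|S|\leq1$. The second inequality compares three sums, each of which contains one set of size two. At most one of these three sets is a $C_i$. So two of the sums are equal and the third is no larger, as required. The first inequality reads $u^\theta(\{a,b\})\leq10$ if $S=\emptyset$. If $|S|=1$, its left-hand side is $15$ and its right-hand side is at least $16$.

Passing from $\bar\theta$ to $\bar\theta^i$ lowers the value of the bundles with $S\cap D=C_i$ and changes no other value. Demand can therefore change only if such a bundle is demanded under $\bar\theta$. In that case $C_i=\{x,y\}$ is optimal among the subsets of $D$. Comparing it with $\{x\}$ gives $7-p_x-p_y\geq5-p_x$, so $p_y\leq2$, and symmetrically $p_x\leq2$. Comparing it with $\{x,j\}$ for $j\in D\setminus C_i$ gives $7-p_x-p_y\geq10-p_x-p_j$, so $p_j\geq3$.
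\end{proof}

\begin{proof}[Proof of Theorem~\ref{paths}]\mbox{}

\medskip\noindent{\bf Lower bound for personalized paths.} Consider Example~\ref{pairs}, with $D=C_1\cup\ldots\cup C_{n-1}$. The marginal values of bidder $n$ are below $6$. So in every economy, an efficient allocation gives $C_l$ to bidder $l<n$ whenever she is present. Hence $\pi_i=10-\theta_i$ for $i<n$, and a Vickrey auction must distinguish $\bar\theta$ from $\bar\theta^i$. By Lemma~\ref{pairlemma}, at $\bar\theta$ it quotes a vector in $R_i$ to bidder $n$ for each $i<n$. Vectors in different sets $R_i$ are incomparable, so $n-1$ paths are needed.

\medskip\noindent{\bf Lower bound for anonymous paths.} Let $N=\{1,\ldots,n\}$. Take four items $x_i,y_i,e_i,f_i$ for each $i\in N$, make all other items worthless, and put $C_i:=\{x_i,y_i\}$. Valuations are sums of the following components.
\begin{enumerate}
\item Bidder $i$ has additive value $7$ for each item of $O_i$, where $O_i:=\{x_i,e_i,f_i\}$ for $i=1,2$ and $O_i:=\{x_i,y_i,e_i,f_i\}$ for $i\geq3$.
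\item For each $h\in\{1,2\}$, bidder $3$ has a unit demand component with value $6$ for $y_h$ or $e_h$, and bidder $4$ has one with value $6$ for $y_h$ or $f_h$.
\item Bidder $1$ has the pair valuation on $D_1:=\{y_1\}\cup C_2\cup\ldots\cup C_n$ with pairs $C_2,\ldots,C_n$ and parameters $\theta_2,\ldots,\theta_n$.
\item Bidder $2$ has the pair valuation on $D_2:=C_1\cup\{y_2\}\cup\{x_i,e_i,f_i:i\geq3\}$ with the single pair $C_1$ and parameter $\theta_1$.
\end{enumerate}
The components of each bidder depend on disjoint sets of items, so all valuations lie in $\mathcal V_7$.

In every economy, an efficient allocation gives $O_l$ to bidder $l$ whenever she is present. Moreover, if bidder $h\in\{1,2\}$ is present, it gives $y_h$ to bidder $3$ or $4$. Indeed, at least one of them is present, and $y_h$ adds $6$ to her value and at most $5$ to the value of bidder $1$ or $2$. In the full economy, the bidders' values for an efficient allocation therefore do not depend on $\theta$.

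Suppose that bidder $i\geq3$ is absent. It remains to assign $O_i$. These items are worth at most $10-\theta_i$ to bidder $1$ and at most $10$ to bidder $2$. Both bounds are attained by giving $C_i$ to bidder $1$ and $\{e_i,f_i\}$ to bidder $2$. Suppose next that bidder $i\in\{1,2\}$ is absent. It remains to assign $C_i\cup\{e_i,f_i\}$. These items are worth at most $6$ to each of the bidders $3$ and $4$, and at most $10-\theta_i$ to the other bidder in $\{1,2\}$. The bounds are attained by giving them $e_i$, $f_i$ and $C_i$, respectively. In both cases $W_{-i}$ equals a constant minus $\theta_i$.

It follows that no outcome is a Vickrey outcome at both $\bar\theta$ and $\bar\theta^i$. By Lemma~\ref{pairlemma}, at $\bar\theta$ a Vickrey auction quotes a vector $q^i\in R_i$ for each $i\in N$, where $R_1$ is defined with respect to $D_2$, and the other $R_i$ with respect to $D_1$. For $l\neq i$, the set used to define $R_i$ contains an item $j\in C_l$. For this item $q^i_j\geq3>2\geq q^l_j$. By symmetry $q^i$ and $q^l$ are incomparable, so $n$ paths are needed.

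\medskip\noindent{\bf Upper bounds.} We recall the construction of \cite{Aus06}. Let $p$ and $p^i$ be the lowest Walrasian prices of the full economy and of the economy without $i$. Path $i$ follows the procedure of Proposition~\ref{wal}(2) for the economy without $i$, from $0$ to $p^i$. The coordinatewise maximum $q$ of $p^1$ and $p^2$ satisfies $q\leq p$. Extend paths $1$ and $2$ to $q$, and from there let both follow the procedure for the full economy to $p$. Insert intermediate vectors so that each step raises one price by one unit. Bidder $l$ is asked for her demand along all paths except path $l$. This uses $n$ anonymous and $n-1$ personalized paths, and each bidder is asked along at least one of the paths $1$ and $2$.

Let $\varphi_l(\cdot)$ be the maximal utility of bidder $l$ as a function of prices. At integer prices, raising the price of $j$ by one lowers $\varphi_l$ by one if all demanded bundles contain $j$, and leaves it unchanged otherwise. All paths start at $0$, so the auctioneer learns $\varphi_l(p^i)-\varphi_l(p)$ for all $l\neq i$. From the demands at $p$ she selects a supported allocation $A$. Since $W_{-i}=p^i(G)+\sum_{l\neq i}\varphi_l(p^i)$ and $v_l(A_l)=\varphi_l(p)+p(A_l)$, she can compute
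$$\pi_i=p^i(G)+\sum_{l\neq i}\big(\varphi_l(p^i)-\varphi_l(p)-p(A_l)\big).\qedhere$$
\end{proof}

\end{document}
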